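# The fishbone conjecture holds for posets of finite width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every poset of finite width, of any cardinality, has a partition into antichains and a chain meeting all of them. This is the fishbone conjecture of Aharoni and Korman in its bounded-width form. It was open even for countable posets of width three. The conclusion extends to posets with no infinite antichain whose prime subposets have finite width. We also construct a countable poset with no infinite antichain and no strongly maximal chain, which disproves a conjecture of Hollom.

## 1. Introduction

A *spine* of a poset $P$ is a chain $C$ such that $P$ has a partition into antichains, each meeting $C$. In a finite poset every longest chain is a spine. A poset is *FAC* if it has no infinite antichain. It has *finite width* if the sizes of its antichains have a finite bound.

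Aharoni and Korman [2] conjectured in 1992 that every FAC poset has a spine. Hollom [5] gave a counterexample, which has arbitrarily large finite antichains. The case of finite width remained open. It is the form in which Aharoni states the fishbone conjecture in [1, Conjecture 2.2]. Hollom poses it as [5, Question 3.1] and notes that it is open even for countable posets of width 3.

Spines were previously known to exist in the following classes:

- posets of width at most 2 (Aharoni and Korman [2], using Aharoni's infinite König theorem);
- products of a chain with a finite poset, and FAC posets with no infinite interval (Duffus and Goddard [4]);
- posets with locally finite incomparability graph, and $N$-free FAC posets (Zaguia [9]);
- countable *vacillating* FAC posets (Hollom [6]). These have no saturated chain which is, up to reversal, an $\omega$-indexed sum of infinite co-well-founded chains.

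We settle the finite-width problem in ZFC.

**Theorem A.** *Every poset of finite width has a spine.*

A *module* of a graph is a set of vertices that all have the same neighbours outside the set. A graph is *prime* if its only modules are the empty set, the singletons and the whole vertex set. A poset is *prime* if its incomparability graph is prime.

**Theorem B.** *An FAC poset has a spine if each of its prime subposets has finite width.*

No uniform bound on these widths is required. Theorem B also contains the $N$-free case, since a prime $N$-free poset has at most two elements (see [7]).

A chain $C$ is *strongly maximal* if $|D\setminus C|\le |C\setminus D|$ for every chain $D$. Every spine is strongly maximal. Hollom conjectured that every FAC poset has a strongly maximal chain [5, Conjecture 3.2]. Theorem A confirms this for finite width, but it fails in general.

**Theorem C.** *There is a countable FAC poset with no strongly maximal chain.*

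It is reported in [5], citing an earlier preprint, that the countable case of that conjecture holds. Theorem C contradicts this report. Its proof, in Section 7, is short and independent of the rest of the paper.

We do not treat the version of the Aharoni–Korman conjecture with $k\ge2$ chains.

**Method.** The starting point is the theorem of Pouzet and Zaguia [8] that prime FAC interval orders are scattered and countable. They show that every ideal of an FAC interval order is *pure*, meaning that each proper initial segment of the ideal is bounded in it. Consequently a long ideal forces the order to split [8, §5].

In a poset of width $w$ purity can fail, but the failure is caused by at most $w$ subideals, which we call shadows. We choose a family of ideals so that splitting the poset at all of them removes a tail of each of their shadows. This restores purity up to a small error. We then iterate, and a nesting argument modelled on [8, §4] controls the limit stages.

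The result is a version, for every infinite cardinal, of the *maximal tubes* introduced by Hollom [6] for countable posets. (The obstruction behind our shadows also motivates his notion of consolidation.) An induction on cardinality then gives Theorem A. Theorem B follows by using the Gallai decomposition from [8].

## 2. Preliminaries

For distinct $x,y$, write $x\sim y$ if they are comparable and $x\parallel y$ otherwise. Put
$$N(x)=\{y:y\parallel x\},\qquad N[x]=N(x)\cup\{x\}.$$
A subscript $S$ means intersection with $S$, and $N_S[Y]=\bigcup_{y\in Y}N_S[y]$. The *degree* of $x$ is $|N(x)|$. The set $N(x)$ is convex. We write ${\downarrow}x=\{y:y\le x\}$ and ${\downarrow}X=\bigcup_{x\in X}{\downarrow}x$, and dually for ${\uparrow}$.

The symbol $\oplus$ denotes a linear sum. *Components* and *connectedness* always refer to the incomparability graph. Every poset is the linear sum of its components. If $\nu$ is regular and uncountable and all degrees are less than $\nu$, then all components have size less than $\nu$.

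**In Sections 2–5 all posets have finite width.** By Dilworth's theorem [3], we fix a partition of the poset under discussion into chains $C_1,\dots,C_w$.

### Retractions, tubes and frames

A *retraction* of $P$ onto $S\subseteq P$ is a map $r:P\to S$ which is the identity on $S$ and satisfies
$$x\sim y\ \Longrightarrow\ r(x)\sim r(y).$$
We then call $S$ a *retract*. These are retractions of the comparability graph, and they need not preserve the order.

The fibres of $r$ are antichains. Hence $r$ is finite-to-one and $r(x)\in N[x]$. Retractions compose. A chain is a spine exactly when it is a retract, the fibres being the antichains of the partition.

**Definition.** Let $\lambda$ be an infinite cardinal. A set $S\subseteq P$ is a *maximal $\lambda$-tube* of $P$ if
$$S=\{x\in P:|N_S(x)|<\lambda\}.$$
For an infinite regular cardinal $\kappa$, a *$\kappa$-frame* of $P$ is a maximal $\kappa$-tube which is also a retract.

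These notions are unchanged when the order is reversed. In a linear sum, a union of $\kappa$-frames of the summands is a $\kappa$-frame, and a union of spines is a spine.

### Heavy ideals

Fix an infinite cardinal $\lambda$, and call a set *small* if its size is less than $\lambda$. A finite union of small sets is small.

An *ideal* is a nonempty, downward closed, upward directed set $I$. Its *tails* are the sets $I\cap{\uparrow}a$ with $a\in I$. A finite intersection of tails contains a tail. The ideal is *heavy* if none of its tails is small. Heavy *filters* and their tails are defined dually.

**Lemma 2.1.** *A convex set $X$ which is not small contains a tail of a heavy ideal or of a heavy filter.*

*Proof.* Choose $i$ such that $K=X\cap C_i$ is not small. Let $L=\{y\in K:K\cap{\downarrow}y\text{ is small}\}$.

If $L$ is not small, then $L\cap{\uparrow}y$ is not small for any $y\in L$. So ${\downarrow}L$ is a heavy ideal, and its tail at any $y\in L$ lies in $X$ by convexity.

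If $L$ is small, put $H=K\setminus L$. Then $H\cap{\downarrow}y$ is not small for any $y\in H$. So ${\uparrow}H$ is a heavy filter with a tail in $X$. ∎

A heavy ideal $I$ has no greatest element, so its set $U(I)$ of upper bounds is disjoint from $I$. Put
$$\partial I=P\setminus(I\cup U(I)).$$
For heavy ideals $I$ and $J$ we use the following terms.

- $J\ll I$ means that $I\cap U(J)\neq\emptyset$. This implies $J\subsetneq I$.
- $I$ and $J$ *conflict* if they are distinct and neither $I\ll J$ nor $J\ll I$.
- $J$ is a *shadow* of $I$ if $J\subsetneq I$ and they conflict.
- $C_i$ *carries* $I$ if $C_i\cap I$ is cofinal in $I$. By directedness, some $C_i$ carries $I$.

**Lemma 2.2.** *Let $I,J$ be heavy ideals.*

1. *If $x\in\partial I$, then $N(x)$ contains a tail of $I$. In particular, if all degrees are less than $\lambda$, then $P=I\oplus U(I)$.*
2. *If $I\ne J$ are carried by the same chain, then $I\ll J$ or $J\ll I$.*
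3. *If $I$ and $J$ conflict and $J\not\subseteq I$, then $\partial I$ contains a tail of $J$.*
4. *$I$ has at most $w$ shadows.*

*Proof.* (1) Choose $a\in I$ with $a\not\le x$. No element of $I\cap{\uparrow}a$ is below $x$. None is above $x$, since $x\notin I$.

(2) The traces of $I$ and $J$ on the chain are distinct initial segments of it. An element of the larger trace outside the smaller one is an upper bound of the smaller ideal.

(3) For $a\in J\setminus I$, the tail $J\cap{\uparrow}a$ misses both $I$ and $U(I)$.

(4) If two shadows were carried by the same chain, (2) would give $J\ll J'\subseteq I$ for a suitable naming of them. Then $J\ll I$, a contradiction. ∎

## 3. Maximal tubes exist

The infinite cardinal $\lambda$ remains fixed. It may be singular.

**Lemma 3.1.** *Suppose that $P$ has a heavy ideal $I_0$ with $\partial I_0\neq\emptyset$. Then there is a family $\Sigma$ of heavy ideals such that $Z=\bigcup_{I\in\Sigma}\partial I$ is nonempty and:*

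*(a) every member of $\Sigma$ has a tail disjoint from $Z$;*

*(b) every shadow of a member of $\Sigma$ has a tail contained in $Z$.*

*Proof.* Let $\mathcal D$ be the smallest family which contains $I_0$ and is closed under taking shadows. If $J$ is a shadow of $I$, then $\emptyset\ne I\setminus J\subseteq\partial J$. So $\partial I\ne\emptyset$ for every $I\in\mathcal D$.

If some $I\in\mathcal D$ has no shadow, take $\Sigma=\{I\}$. Assume from now on that every member of $\mathcal D$ has a shadow.

*Step 1: a minimal limit.* A *ray* is a sequence $\rho=(J_n)_{n<\omega}$ in which $J_0=I_0$ and each $J_{n+1}$ is a shadow of $J_n$. By Lemma 2.2(4), the rays are the branches of a finitely branching tree. They therefore form a nonempty compact space. Put
$$F(\rho)=\bigcup_n U(J_n).$$
For any set $X$, the set of rays $\rho$ with $F(\rho)\subseteq X$ is closed. By compactness, every inclusion-chain of sets of the form $F(\rho)$ has a lower bound of the same form. By Zorn's lemma, choose an inclusion-minimal set $F=F(\rho_0)$. Let
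$$\Gamma=\{I\in\mathcal D:I\cap F\neq\emptyset\}.$$
Since $F$ is upward closed, $U(I)\subseteq F$ for every $I\in\Gamma$.

The family $\Gamma$ is infinite. Indeed, infinitely many terms of $\rho_0$ are carried by one chain. By Lemma 2.2(2), each of these contains an upper bound of a later one, and so meets $F$.

We claim that
$$\text{for each }a\in F,\text{ all but finitely many }I\in\Gamma\text{ satisfy }a\in U(I).\tag{1}$$
Consider the finite initial parts $(J_0,\dots,J_n)$ of rays with $J_n\in\Gamma$ and $a\notin U(J_n)$. Both conditions pass to earlier terms, so these sequences form a finitely branching tree. If (1) fails for $a$, this tree is infinite. König's lemma then gives a ray $\rho$ with $F(\rho)\subseteq F\setminus\{a\}$, contrary to minimality. This proves (1).

Given $I\in\Gamma$, apply (1) to some $a\in I\cap F$. It follows that $J\ll I$ for all but finitely many $J\in\Gamma$. Thus each member of $\Gamma$ conflicts with only finitely many others.

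*Step 2: choosing $\Sigma$.* Extend strict inclusion on $\Gamma$ to a strict linear order $\prec$. There is a set $\Sigma\subseteq\Gamma$ such that, for every $I\in\Gamma$,
$$I\in\Sigma\iff\text{no }J\in\Sigma\text{ with }J\prec I\text{ conflicts with }I.\tag{2}$$
Indeed, each instance of (2) involves finitely many ideals. Finitely many instances can be satisfied by recursion along $\prec$ on the ideals they involve. Compactness of $2^\Gamma$ then gives $\Sigma$.

No two members of $\Sigma$ conflict. Every member of $\Gamma\setminus\Sigma$ conflicts with a member of $\Sigma$, so $\Sigma$ is infinite. In particular $Z\ne\emptyset$.

*Step 3: proof of (a).* Let $I\in\Sigma$ and $a\in I\cap F$. By (1), the tail $I\cap{\uparrow}a$ lies in $U(J)$, and so misses $\partial J$, for all but finitely many $J\in\Sigma$.

For each remaining $J\in\Sigma$, either $I\subseteq J$ or $J\ll I$. In both cases some tail of $I$ misses $\partial J$. Intersecting finitely many tails proves (a).

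*Step 4: proof of (b).* Let $J$ be a shadow of $I\in\Sigma$.

Suppose that $J\in\Gamma$. Since $J$ conflicts with $I$, we have $J\notin\Sigma$. By (2), $J$ conflicts with some $I'\in\Sigma$ with $I'\prec J$. Then $J\not\subseteq I'$, so $\partial I'$ contains a tail of $J$ by Lemma 2.2(3).

Suppose instead that $J\notin\Gamma$, so that $J\cap F=\emptyset$. Take $a\in I\cap F$. Since $J$ has no upper bound in $I$, there is $y\in J$ with $y\not\le a$. Since $\Sigma$ is infinite, (1) gives $I'\in\Sigma$ with $a\in U(I')$. Then $y\notin I'$. The tail $J\cap{\uparrow}y$ misses $I'$, and it misses $U(I')\subseteq F$. So it lies in $\partial I'$. ∎

**Lemma 3.2.** *Suppose that some element of $P$ has degree at least $\lambda$. Then there is $S\subsetneq P$ such that, for each $x\in P\setminus S$, there are at least $\lambda$ elements $y\in N_S(x)$ for which $N_S(y)\setminus N(x)$ is small.*

*Proof.* Let $|N(x_0)|\ge\lambda$. By Lemma 2.1, after reversing the order if necessary, $N(x_0)$ contains a tail of a heavy ideal $I_0$. Then $x_0\in\partial I_0$. Take $\Sigma$ and $Z$ from Lemma 3.1, and put $S=P\setminus Z$.

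Let $x\in Z$, say $x\in\partial I$ with $I\in\Sigma$. Choose $a\in I$ with $I\cap{\uparrow}a\subseteq N(x)$. Put
$$K_i=(C_i\cap S\cap I)\setminus{\uparrow}a.$$

We claim that $K_i\setminus{\downarrow}b_i$ is small for some $b_i\in I$. Otherwise $J={\downarrow}K_i$ is a heavy ideal, contained in $I\setminus\{a\}$, with no upper bound in $I$. So $J$ is a shadow of $I$. But every tail of $J$ meets $K_i\subseteq S$, contrary to Lemma 3.1(b).

By Lemma 3.1(a), choose $b\in I$ above $a,b_1,\dots,b_w$ such that $I\cap{\uparrow}b\subseteq S$. This tail has at least $\lambda$ elements, and each of its elements $y$ lies in $N_S(x)$. Since $S\subseteq I\cup U(I)$, we have $N_S(y)\subseteq I\setminus{\downarrow}b$. Therefore
$$N_S(y)\setminus N(x)\subseteq\bigcup_i(K_i\setminus{\downarrow}b),$$
which is small. ∎

**Theorem 3.3.** *Every poset of finite width has a maximal $\lambda$-tube, for every infinite cardinal $\lambda$.*

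*Proof.* Put $S_0=P$. As long as the poset $S_\alpha$ has an element of degree at least $\lambda$, apply Lemma 3.2 to it to obtain $S_{\alpha+1}\subsetneq S_\alpha$. Take intersections at limit ordinals. The process stops at a set $S$ in which all degrees are less than $\lambda$.

Call $x\in P\setminus S$ *bad* if $N_S(x)$ is small. It remains to show that no element is bad. For $x\in S_\alpha\setminus S_{\alpha+1}$, write $S^x=S_{\alpha+1}$.

Suppose that $x_0$ is bad. We construct pairwise incomparable bad elements $x_0,x_1,\dots$ such that
$$(N(x_n)\cap S^{x_n})\setminus N(x_m)\text{ is small whenever }m\le n.\tag{3}$$

Suppose that $x_0,\dots,x_n$ have been chosen. By Lemma 3.2, there are at least $\lambda$ elements $y\in N(x_n)\cap S^{x_n}$ such that
$$(N(y)\cap S^{x_n})\setminus N(x_n)\text{ is small}.\tag{4}$$
Fewer than $\lambda$ of them lie in $S$, because $x_n$ is bad. By (3), fewer than $\lambda$ of them lie outside $\bigcap_{m\le n}N(x_m)$. So we can choose such an element $y=x_{n+1}$ which is outside $S$ and is incomparable with $x_0,\dots,x_n$.

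We have $S\subseteq S^y\subseteq S^{x_n}$. Hence (4) shows that $y$ is bad, and (3) and (4) together give (3) for $n+1$.

The resulting infinite antichain is a contradiction. ∎

## 4. Operations on frames

**Lemma 4.1.** *Let $\kappa\le\lambda$ be infinite cardinals with $\kappa$ regular. Let $S$ be a maximal $\lambda$-tube of $P$, and let $T$ be a $\kappa$-frame of $S$. Then $T$ is a $\kappa$-frame of $P$ if either*

*(a) $S$ is a retract of $P$, or*

*(b) $|P|\le\lambda$.*

*In case (a), the composite of the two retractions is a retraction onto $T$.*

*Proof.* Let $r:S\to T$ be a retraction. As before, small means of size less than $\lambda$. Note first that
$$\text{if }Y\subseteq T\text{ is small, then }N_T[Y]\text{ is small}.\tag{5}$$
For $\kappa=\lambda$ this follows from regularity. For $\kappa<\lambda$ it follows from $|N_T[Y]|\le|Y|\cdot\kappa$.

**Claim.** *For each $x\in P\setminus S$ there are at least $\lambda$ elements $y\in T$ with $r^{-1}(N_T[y])\subseteq N(x)$.*

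To prove this, work inside the poset $S$. The set $N_S(x)$ is convex and not small. By Lemma 2.1 and duality, we may assume that it contains a tail $I\cap{\uparrow}a$ of a heavy ideal $I$ of $S$. By Lemma 2.2(1), $S=I\oplus U(I)$.

Let $R=\{s\in I:s>a\}$. For $s\in R$ we have $r(s)\in N[s]$, so $r(s)\in I$ and $r(s)\not\le a$. Thus $r(R)\subseteq R\cup N_S(a)$. Since $r$ is finite-to-one and $N_S(a)$ is small, $|T\cap R|\ge\lambda$.

By (5), the set $B=N_T[r(N_S(a))]$ is small. Let $y\in(T\cap R)\setminus B$, and let $s\in S$ satisfy $r(s)\in N_T[y]$. Then $s$ lies in the component of $y$, so $s\in I$.

- If $s\parallel a$, then $y\in B$, a contradiction.
- If $s\le a$, then $r(s)\not>a$, because $r(s)\in N[s]$. Also $r(s)\not\le a$, because $r(s)\in N[y]$ and $y>a$. So $r(s)\parallel a$. Since $r(r(s))=r(s)$, we again get $y\in B$.

Hence $s\in R\subseteq N(x)$. This proves the claim.

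The claim gives $|N_T(x)|\ge\lambda\ge\kappa$ for every $x\notin S$. So $T$ is a maximal $\kappa$-tube of $P$. This settles case (a).

In case (b), enumerate $P\setminus S$ as $(x_\alpha)_{\alpha<\delta}$ with $\delta\le\lambda$. By the claim and (5), we can recursively choose
$$y_\alpha\in T\setminus N_T[\{y_\beta:\beta<\alpha\}]\quad\text{with}\quad r^{-1}(N_T[y_\alpha])\subseteq N(x_\alpha).$$
Extend $r$ by $x_\alpha\mapsto y_\alpha$. The elements $y_\alpha$ are distinct and pairwise comparable. If $s\in S$ and $s\sim x_\alpha$, then $r(s)\notin N_T[y_\alpha]$, that is, $r(s)\sim y_\alpha$. So the extension is a retraction. ∎

The next two lemmas are needed only for singular cardinals.

**Lemma 4.2.** *Let $\nu$ be regular and uncountable. Suppose that $P'\subseteq P$, that $|P\setminus P'|<\nu$, and that $P'$ has a $\nu$-frame. Then $P$ has a $\nu$-frame.*

*Proof.* Let $r:P'\to S'$ be a retraction onto a $\nu$-frame. Put
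$$S=S'\cup\{x\in P\setminus P':|N_{S'}(x)|<\nu\}.$$
Since $|S\setminus S'|<\nu$, the set $S$ is a maximal $\nu$-tube of $P$. Its components have size less than $\nu$.

For $x\notin S$, the convex set $N_S(x)$ meets at least $\nu$ components of $S$. It contains all but at most two of the components it meets. Fix a family $\mathcal B(x)$ of exactly $\nu$ components contained in $N(x)$.

Let $Y_0$ consist of those $x\in P\setminus S$ for which either $x\notin P'$, or the component of $S$ containing $r(x)$ meets $S\setminus S'$. Then $|Y_0|<\nu$. Let $Y\subseteq P\setminus S$ be the smallest superset of $Y_0$ such that
$$x\in Y,\quad z\in P'\setminus S,\quad r(z)\in\textstyle\bigcup\mathcal B(x)\quad\Longrightarrow\quad z\in Y.$$
Each $x$ forces at most $\nu$ elements into $Y$, so $|Y|\le\nu$. We can therefore choose distinct components $g(x)\in\mathcal B(x)$ for $x\in Y$.

Let $V=P\setminus(S\cup Y)\subseteq P'$. Define $r'$ to be the identity on $S$ and to agree with $r$ on $V$. For $x\in Y$, let $r'(x)$ be any point of $g(x)$.

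Suppose that $x\sim z$. If $x\in Y$, then $r'(z)\notin g(x)$, for the following reasons:

- for $z\in S$, because $g(x)\subseteq N(x)$;
- for $z\in Y$, because $g$ is injective;
- for $z\in V$, by the closure property of $Y$.

So $r'(x)\sim r'(z)$ in this case. If $x\in V$ and $z\in S\setminus S'$, then $r(x)$ and $z$ lie in different components, because $x\notin Y_0$. Every remaining pair lies in $S$, where $r'$ is the identity, or in $V\cup S'$, where $r'=r$. Thus $r'$ is a retraction. ∎

For an element $x$ of a poset $Q$, put
$$W(x)=\{z\in Q:z\not>x\}={\downarrow}x\cup N(x).$$
Let $\mu$ be an infinite regular cardinal, and let $S$ be a maximal $\mu$-tube of an initial segment $E$ of $Q$. The *base* of $S$ is
$$A=\{s\in S:|S\cap{\downarrow}s|<\mu\}.$$

**Lemma 4.3.** *In this situation, suppose that $|E|\ge\mu$. Then:*

1. *$A$ is an initial segment of $Q$, and $S=A\oplus(S\setminus A)$;*
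2. *$A$ contains every $x\in Q$ with $|W(x)|<\mu$;*
3. *$A$ belongs to a finite family of sets which does not depend on $E$ or $S$.*

*Proof.* By the definition of a maximal tube,
$$A=\{x\in E:|S\cap W(x)|<\mu\}.\tag{6}$$

(1) Since $W(x)$ increases with $x$, the set $A$ is an initial segment. If $s\in A$, $t\in S$ and $t\not>s$, then ${\downarrow}t\subseteq W(s)$, so $t\in A$.

(2) If $|W(x)|<\mu$, then some element of $E$ is above $x$. So $x\in E$, and (6) applies.

(3) Let $C_1,\dots,C_w$ be the fixed chain partition of $Q$. Put
$$L_i=\{y\in C_i:|C_i\cap{\downarrow}y|<\mu\},\qquad H_i=C_i\setminus L_i.$$
We show that, for some $i$, the set $A$ is either ${\downarrow}L_i$ or the set of strict lower bounds of $H_i$. Note that $|{\downarrow}y|<\mu$ for all $y\in A$, because ${\downarrow}y\subseteq A\subseteq S$. Hence $A\cap C_i\subseteq L_i$ for every $i$.

*Case $|A|\ge\mu$.* Choose $i$ with $|A\cap C_i|\ge\mu$. Every element of $C_i\setminus A$ is above all of $A\cap C_i$, and so lies in $H_i$. Thus $A\cap C_i=L_i$. By (6), every $x\in A$ is below an element of $A\cap C_i$. Therefore $A={\downarrow}L_i$.

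*Case $|A|<\mu$.* We have $|S|\ge\mu$, since otherwise the tube condition would force $S=E$. So $B=S\setminus A$ is nonempty. By part (1) and (6), $A$ is exactly the set of strict lower bounds of $B$ in $Q$.

Every finite nonempty $B_0\subseteq B$ has at least $\mu$ lower bounds in $B$. Indeed, let $b$ be minimal in $B_0$. Then
$$(S\cap{\downarrow}b)\setminus(A\cup N_S[B_0])$$
has size at least $\mu$ and consists of such lower bounds.

It follows that there is an index $i$ with $|B\cap C_i\cap{\downarrow}b|\ge\mu$ for every $b\in B$. (Otherwise choose a counterexample $b_i$ for each $i$, and take $B_0=\{b_1,\dots,b_w\}$.) For this $i$, the set $B\cap C_i$ is coinitial in $B$ and is contained in $H_i$.

It is also coinitial in $H_i$. For an element of $H_i$ strictly below all of $B\cap C_i$ would be a strict lower bound of $B$, and would therefore lie in $A\cap C_i\subseteq L_i$.

So $B$ and $H_i$ have the same strict lower bounds, namely the elements of $A$. ∎

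## 5. Proof of Theorem A

**Theorem 5.1.** *Every poset $P$ of finite width has a $\kappa$-frame, for every infinite regular cardinal $\kappa$.*

*Proof.* We use induction on $\lambda=|P|$, for all $\kappa$ simultaneously. If $\lambda<\kappa$, then $P$ is its own $\kappa$-frame. So let $\lambda\ge\kappa$. Small again means of size less than $\lambda$.

By Theorem 3.3, $P$ has a maximal $\lambda$-tube. By Lemma 4.1(b), it suffices to find a $\kappa$-frame of this tube. If $\lambda=\kappa$, the tube is its own $\kappa$-frame. If $\lambda>\kappa$, we treat its components separately. Small components are covered by the induction hypothesis, and if $\lambda$ is regular then all components are small.

We may therefore assume that **$\lambda$ is singular, $P$ is connected of size $\lambda$, and all degrees are less than $\lambda$.**

*Step 1: reduction to one side of a point.* Every interval $[u,v]$ of $P$ is small. Otherwise, by Lemma 2.1 and duality, we may assume that it contains a tail of a heavy ideal $I$. Then $v\in U(I)$, and $P=I\oplus U(I)$ by Lemma 2.2(1). This contradicts connectedness.

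Fix $a\in P$. Let $Q^+$ be the union of those chains $\{z\in C_i:z>a\}$ which are not small. Define $Q^-$ dually. Then $P\setminus(Q^-\cup Q^+)$ is small. Choose an uncountable regular cardinal $\nu$ with
$$\kappa\le\nu<\lambda,\qquad |P\setminus(Q^-\cup Q^+)|<\nu.$$

It suffices to find $\nu$-frames of $Q^+$ and $Q^-$. For then $Q^-\oplus Q^+$ has a $\nu$-frame, and so does $P$ by Lemma 4.2. The components of this frame of $P$ are small, so it has a $\kappa$-frame by induction. Lemma 4.1(a) then gives a $\kappa$-frame of $P$.

By duality we consider only $Q=Q^+$, which we may assume to be nonempty. From now on all notation refers to $Q$. For $x\in Q$, the set $W(x)$ is small, because intervals and neighbourhoods in $P$ are small.

*Step 2: reduction to countable cofinality.* Let $x\in Q$. Each of the chains making up $Q$ has size $\lambda$, so it contains an element $c_i>x$. The union of the sets $W(c_i)$ is small, so some $x^+\in Q$ is above all the $c_i$. Comparing an arbitrary $z\in Q$ with the $c_i$ in its own chain gives
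$$z>x\quad\text{or}\quad z<x^+.$$

Let $Q_x={\downarrow}\{x,x^+,x^{++},\dots\}$. The displayed property shows that $Q=Q_x\oplus(Q\setminus Q_x)$. If there is $z\in Q\setminus Q_x$, then $Q_x\subseteq W(z)$, so the component of $x$ is small.

If this happens for every $x$, the induction hypothesis gives a $\nu$-frame of $Q$. Otherwise $Q$ has a cofinal increasing sequence of length $\omega$.

The sizes of the sets ${\downarrow}x$ along this sequence have supremum $\lambda$. We can therefore choose a subsequence $x_0<x_1<\cdots$ and regular cardinals $\mu_n$ such that
$$\nu\le\mu_n<\lambda,\qquad |W(x_n)|<\mu_n\le|{\downarrow}x_{n+1}|.$$

*Step 3: compatible initial segments.* Let $\mathcal F_n$ be the set of all bases of $\mu_n$-frames of initial segments $E\subseteq Q$ with $\mu_n\le|E|<\lambda$.

The set $\mathcal F_n$ is nonempty, by the induction hypothesis applied to ${\downarrow}x_{n+1}$. By Lemma 4.3 it is finite, and its members are small initial segments of $Q$ containing $x_n$.

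In particular, every $E\in\mathcal F_{n+1}$ satisfies $\mu_n\le|E|<\lambda$. By induction, $E$ has a $\mu_n$-frame, whose base lies in $\mathcal F_n$. König's lemma now gives sets $A_n\in\mathcal F_n$ such that each $A_{n+1}$ has a $\mu_n$-frame of the form
$$S_n=A_n\oplus B_n.$$
The sets $A_n$ increase. Their union is $Q$, because $x_n\in A_n$.

*Step 4: gluing.* By induction, choose a retraction $r_0$ of $A_0$ onto a $\nu$-frame $T_0$. Choose also, for each $n$, a retraction of $B_n$ onto a $\nu$-frame $T_n'$.

Suppose that $r_n:A_n\to T_n$ is a retraction onto a $\nu$-frame. Then $T_{n+1}=T_n\oplus T_n'$ is a $\nu$-frame of $S_n$, with a retraction extending $r_n$. Compose this with the retraction $A_{n+1}\to S_n$, which fixes $A_n$ pointwise. We obtain a retraction $r_{n+1}:A_{n+1}\to T_{n+1}$ extending $r_n$. By Lemma 4.1(a), $T_{n+1}$ is a $\nu$-frame of $A_{n+1}$.

The union of the maps $r_n$ is a retraction of $Q$ onto
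$$T=T_0\oplus T_0'\oplus T_1'\oplus\cdots.$$
All degrees in $T$ are less than $\nu$. Every $x\in Q\setminus T$ lies in some $A_n\setminus T_n$, so $|N_T(x)|\ge\nu$. Thus $T$ is a $\nu$-frame of $Q$. ∎

*Proof of Theorem A.* By Theorem 5.1 with $\kappa=\omega$, the poset $P$ has a retract $T$ in which all degrees are finite. Such a poset has a spine [9]. For completeness, here is a proof.

In the compact space of maps $r\in\prod_{x\in T}N_T[x]$, consider the following closed conditions, for $x,y\in T$:

- $r(r(x))=r(x)$;
- $r(x)$ and $r(y)$ are equal or comparable;
- $r(x)\ne r(y)$ if $x\sim y$.

Given a finite set $X\subseteq T$, retract the finite poset $N_T[X]$ onto a longest chain, and extend by the identity. This map satisfies the conditions for all $x,y\in X$. By compactness, some map satisfies all the conditions. It is a retraction of $T$ onto a chain.

Composing the two retractions shows that this chain is a spine of $P$. ∎

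## 6. Proof of Theorem B

We use the Gallai decomposition of Pouzet and Zaguia [8, Theorem 3 and §6] in the following form.

> A graph with at least two vertices and no infinite clique has a partition into at least two modules such that the quotient graph is prime, complete or edgeless.

Let $P$ satisfy the hypothesis of Theorem B, and suppose that it has no spine. Then some component $P'$ has no spine. Apply the decomposition to the incomparability graph of $P'$, and let $(M_j)$ be the resulting modules.

The quotient is connected, so it is prime or complete. A set of representatives of the modules is therefore a prime subposet or a finite antichain. In either case it has finite width.

Suppose that every $M_j$ retracts onto a chain $K_j$. Since the $M_j$ are modules, the union of these maps is a retraction of $P'$ onto $\bigcup_jK_j$. This retract has the same width as the set of representatives. By Theorem A it has a spine, and hence so does $P'$, a contradiction.

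So some $M_j$ has no spine. Since $P'$ is connected and $M_j$ is a proper module, there is $x_0\in P'$ with $M_j\subseteq N(x_0)$.

The hypothesis of Theorem B passes to $M_j$. We can therefore repeat the argument inside $M_j$ to obtain $x_1$, and so on. The elements $x_0,x_1,\dots$ form an infinite antichain, a contradiction. ∎

## 7. Proof of Theorem C

We use a weighted variant of Hollom's poset from [5]. Let
$$Q=\{(n,x,y)\in\omega^3:y\le x\}.$$
Call $n$ the *level*, $x$ the *position* and $y$ the *height* of a point. Let $L_n$ be the set of points of level $n$. Declare $(n,x,y)\le(m,u,v)$ if one of the following holds:

- $n=m$, $x\le u$ and $y\le v$;
- $n=m+1$, and either $x\le u$ or $y<v$;
- $n\ge m+2$.

This is a partial order. For transitivity, note that the second condition is preserved when the first point is lowered, or the second is raised, within its level. Two steps between levels fall under the third condition.

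An antichain meets at most two levels, and each level is a subposet of $\omega\times\omega$. So $Q$ is FAC.

Form $P$ by replacing each point $(n,x,y)$ with a chain of $(x+1)!$ elements, called its *block*. Then $P$ is countable and FAC.

Suppose that $P$ has a strongly maximal chain. This chain is maximal, so it is the union of the blocks over a chain $C\subseteq Q$. Within one level, the blocks of position less than $x$ have total size
$$\sum_{u<x}(u+1)\,(u+1)!=(x+1)!-1.$$
This gives the following restriction.

> $(*)$ There is no $q\in Q\setminus C$ such that the members of $C$ incomparable with $q$ all lie in a single level and all have smaller position than $q$.

Indeed, for such a $q$ we could delete the blocks of those members and insert the block of $q$. This would add more elements than it removes.

**Claim 1.** *If $C\cap L_n$ is infinite, then all its points have the same height.*

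Otherwise $C\cap L_n$ contains points $p_0=(n,x_0,y_0)<p_1=(n,x_1,y_1)$ with $y_0<y_1$. Being infinite, it also contains a point $p_2=(n,x_2,y_2)$ with $x_2>x_1$.

Put $q=(n,x_2,y_0)$. Then $q\parallel p_1$, so $q\notin C$. Also $p_0\le q\le p_2$. So any member of $C$ incomparable with $q$ lies between $p_0$ and $p_2$. It therefore has level $n$ and height at least $y_0$. Being incomparable with $q$, it must have position less than $x_2$. This contradicts $(*)$.

In particular, the heights are bounded on every set $C\cap L_n$.

**Claim 2.** *Every set $C\cap L_n$ is infinite.*

Suppose that $C\cap L_n$ is finite. Choose $k$ larger than all positions in $C\cap L_n$ and all heights in $C\cap L_{n+1}$. Then $q=(n,k,k)$ is not in $C$, and it lies above every point of $C\cap(L_n\cup L_{n+1})$. Any member of $C$ incomparable with $q$ therefore has level $n-1$ and position less than $k$. This contradicts $(*)$.

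By the two claims, each $C\cap L_n$ is infinite and has a constant height $h_n$. Take $(n,u,h_n)\in C$, and then take $(n+1,x,h_{n+1})\in C$ with $x>u$. These points are comparable, so $h_{n+1}<h_n$. This holds for every $n$, which is impossible in $\omega$. ∎
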